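\documentclass{article}

\title{A short solution to the Mandel$'$shtam problem\\
for trigonometric trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Not}{Notation}
\newtheorem{ep}[thm]{Extremal problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\ei}[1]{\mathrm e^{\mathrm i#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\maketitle

\begin{abstract}
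  Let $T$ be a trigonometric trinomial with prescribed frequencies and
  coefficient moduli. Neuwirth showed that its maximum modulus depends on
  the phases through a single angle, and decreases strictly with this angle.
  We prove this in a few lines and without differentiation: we write the
  maximum modulus as a sum of three cosines and contract their arguments.
  The same formula gives a short proof of his theorem on the uniqueness of
  the maximum point.
\end{abstract}

\section{Introduction}

Let us fix distinct integers $\la_1,\la_2,\la_3$ and positive numbers
$r_1,r_2,r_3$. Each vector of \emph{phases} $t=(t_1,t_2,t_3)\in\R^3$ defines
a \emph{trigonometric trinomial}
\begin{equation*}
  T(x)=r_1\ei{(t_1+\la_1x)}+r_2\ei{(t_2+\la_2x)}+r_3\ei{(t_3+\la_3x)}
  \qquad(x\in\R).
\end{equation*}
Put $d=\gcd(\la_2-\la_1,\la_3-\la_2)$ and
\begin{equation*}
  n=\frac1d(\la_2-\la_3,\ \la_3-\la_1,\ \la_1-\la_2),\qquad
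  \tau=\dist(n\cdot t,2\pi\Z)\in[0,\pi].
\end{equation*}

The following question comes from the theory of electrical circuits; see
\cite{ce49,dm90} and the account in \cite[Section~1]{ne08}.

\begin{ep}[Complex Mandel$'$shtam problem]
  To choose the phases of a trigonometric polynomial, whose frequencies and
  coefficient moduli are prescribed, so that its maximum modulus is least.
\end{ep}

For three frequencies, the answer is the main theorem of S.~Neuwirth's
article \cite[Theorem~1.4]{ne08}. Our purpose is to give it a simpler proof.

\begin{thm}[Neuwirth]
  \label{main}
  The number $\max_x\abs{T(x)}$ depends on $t$ only through $\tau$, and it
  decreases strictly as $\tau$ runs over $[0,\pi]$. In particular, order the
  indices as $i,j,k$ so that $\la_i-\la_j$ is divisible by a higher power of
  $2$ than $\la_i-\la_k$ and $\la_k-\la_j$ are. Then, for all signs
  $\eps_1,\eps_2,\eps_3\in\{-1,1\}$ with $\eps_i\eps_j=-1$,
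  \begin{equation*}
    \min_t\max_x\abs{T(x)}
    =\max_x\bigl\lvert\eps_1r_1\ei{\la_1x}+\eps_2r_2\ei{\la_2x}
    +\eps_3r_3\ei{\la_3x}\bigr\rvert.
  \end{equation*}
\end{thm}

The proof may be pictured as follows. At a maximum point, the three terms of
$T$ form a fan of vectors around their sum. Close the fan by multiplying
their three angles with the sum by a common factor smaller than $1$. The sum
gets longer, and the factor can be adjusted so as to produce any smaller
value of $\tau$.

The same angles also yield \cite[Theorem~1.1]{ne08}.

\begin{thm}[Neuwirth]
  \label{unique}
  If $\tau<\pi$, then $\abs T$ has exactly one maximum point modulo
  $2\pi/d$. Its multiplicity is $2$, that is, the second derivative of
  $\abs T^2$ does not vanish there.
\end{thm}

We know of two earlier proofs of the monotonicity, both by Neuwirth. The
first \cite[Lemmas~3.1 and~3.2]{ne01} finds the critical points of
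$\abs T^2$ as a function of $x$ and of one phase. It then treats $\tau=\pi$
by the implicit function theorem, a case study of second derivatives and a
perturbation of the moduli. The second \cite[Sections~2--5 and~9]{ne08} puts
$T$ in a normal form, confines its maximum points to a small interval, and
differentiates the maximum with respect to the phase by Chebotar\"ev's
formula \cite{ch43}. Of these steps we keep only the arithmetic fact behind
the normal form (see Remark~\ref{credit}). The contraction replaces all the
others; we have not seen it applied to this problem before.

The article is organised as follows. Section~\ref{seccos} expresses the
maximum modulus by a sum of cosines and Section~\ref{secmain} deduces
Theorem~\ref{main}. Section~\ref{secunique} proves Theorem~\ref{unique} and
is not needed for the main theorem. The proofs rely on none of the works
cited.

\begin{Not}
  We write $\one=(1,1,1)$, $\la=(\la_1,\la_2,\la_3)$, and $\equiv$ for
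  congruence modulo $2\pi$. The coordinates of $n$ are nonzero integers with
  greatest common divisor $1$. As $n\cdot\one=n\cdot\la=0$, the independent
  vectors $\one$ and $\la$ span the plane $n^\perp$. A maximum point is
  always a point of absolute maximum.
\end{Not}

\section{The maximum modulus as a sum of cosines}
\label{seccos}

For $\vt\in\R^3$ and $\tau\in[0,\pi]$, let
\begin{gather*}
  F(\vt)=r_1\cos\vt_1+r_2\cos\vt_2+r_3\cos\vt_3,\\
  M(\tau)=\max\{F(\vt):\dist(n\cdot\vt,2\pi\Z)=\tau\}.
\end{gather*}
Both $F$ and the constraint are $2\pi$-periodic in each coordinate, so that
this maximum is attained in the cube $[-\pi,\pi]^3$.

\begin{lem}
  \label{formula}
  We have $\max_x\abs{T(x)}=M(\tau)$.
\end{lem}

\begin{proof}
  As $\abs z=\max_{\alpha\in\R}\Re(\ei\alpha z)$,
  \begin{equation*}
    \max_x\abs{T(x)}=\max_{\alpha,x}F(t+\alpha\one+x\la).
  \end{equation*}
  This is the maximum of $F$ on $t+n^\perp$, and by periodicity on
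  $t+n^\perp+2\pi\Z^3$. B\'ezout's identity gives $n\cdot\Z^3=\Z$, so that
  the latter set is $\{\vt:n\cdot\vt\equiv n\cdot t\}$. As $F$ is even, it
  has the same maximum on $\{\vt:n\cdot\vt\equiv\pm n\cdot t\}$, which is
  the set that defines $M(\tau)$.
\end{proof}

\begin{rem}
  \label{credit}
  The description of $t+n^\perp+2\pi\Z^3$ is an elementary case of
  Kronecker's theorem, and amounts to \cite[Lemma~2.1]{ne08}.
\end{rem}

\section{Dependence of the maximum modulus on the phases}
\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Lemma~\ref{formula}, the first assertion means that $M$ decreases
  strictly. Let $0\le\tau'<\tau\le\pi$ and let $M(\tau)$ be attained at
  $\vt\in[-\pi,\pi]^3$. Then
  $\abs{n\cdot\vt}\ge\dist(n\cdot\vt,2\pi\Z)=\tau$, so that $\vt\ne0$ and
  $s=\tau'/\abs{n\cdot\vt}$ satisfies $0\le s<1$. As
  $\abs{n\cdot s\vt}=\tau'$, the vector $s\vt$ is admissible for $M(\tau')$.
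  The cosine is even and decreases strictly on $[0,\pi]$, whence
  \begin{equation*}
    M(\tau')\ge F(s\vt)>F(\vt)=M(\tau).
  \end{equation*}

  It remains to check that the given signs correspond to $\tau=\pi$. The
  coordinates of $n$ have sum $0$ and are not all even, so that exactly one
  of them is even. By the choice of $i,j,k$, it is
  $n_k=\pm(\la_i-\la_j)/d$. If
  $(\ei{t_1},\ei{t_2},\ei{t_3})=(\eps_1,\eps_2,\eps_3)$, we obtain
  $\ei{\,n\cdot t}=\eps_1^{n_1}\eps_2^{n_2}\eps_3^{n_3}=\eps_i\eps_j=-1$.
\end{proof}

\begin{rem}
  Cosines are also compared term by term in the proof of
  \cite[Proposition~5.1]{ne08}, which Neuwirth relates to a lemma of
  R\'ev\'esz \cite[Lemma~2.1]{re95}. There they come from the expansion of
  $\abs T^2$, the phases stay fixed, and the aim is to locate $x$. We change
  the phases instead and never need to know where the maximum is attained.
\end{rem}

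\begin{rem}
  Let $2D=\abs{n_1}+\abs{n_2}+\abs{n_3}$. The admissible vector with
  coordinates $\sgn(n_j)\tau/2D$ shows that
  $M(\tau)\ge(r_1+r_2+r_3)\cos(\tau/2D)$. This is the inequality of
  \cite[Theorem~1.8]{ne08}.
\end{rem}

\begin{rem}
  The argument extends to several variables. Let $N\ge3$ and suppose that
  $\la_1,\dots,\la_N\in\Z^{N-2}$ lie in no affine hyperplane. The vectors
  $(\alpha+\la_j\cdot x)_j$ with $\alpha\in\R$ and $x\in\R^{N-2}$ form a
  rational hyperplane of $\R^N$, which is $n^\perp$ for some $n\in\Z^N$
  whose coordinates have greatest common divisor $1$. The same proof shows
  that $\max_x\abs{\sum_jr_j\ei{(t_j+\la_j\cdot x)}}$, where all $r_j>0$, is
  a strictly decreasing function of $\dist(n\cdot t,2\pi\Z)$.
\end{rem}

\section{Uniqueness and multiplicity of the maximum point}
\label{secunique}

If $T(x)\ne0$, define the angles $\vt_j(x)\in\mathopen]-\pi,\pi]$ by
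$\vt_j(x)\equiv t_j+\la_jx-\arg T(x)$. Then $n\cdot\vt(x)\equiv n\cdot t$
and
\begin{equation}
  \label{polar}
  \abs T=\sum_jr_j\ei{\vt_j},\qquad
  \abs T'=\frac{\Re(\overline TT')}{\abs T}=-\sum_j\la_jr_j\sin\vt_j.
\end{equation}
The vector $\vt(x)$ determines $(\la_2-\la_1)x$ and $(\la_3-\la_2)x$ modulo
$2\pi$, and therefore $x$ modulo $2\pi/d$.

If $\tau=0$, the maximum modulus is $M(0)=r_1+r_2+r_3$, so that $\vt(x)=0$ at
every maximum point $x$. This point is thus unique modulo $2\pi/d$, and
$\abs{T(x+h)}^2=\sum_{i,j}r_ir_j\cos((\la_i-\la_j)h)$ has a negative second
derivative at $h=0$.

From now on, let $0<\tau<\pi$. Passing to $\overline{T(-x)}$ changes $t$ into
$-t$, so that we may suppose $n\cdot t\equiv\tau$. Consider the triangle
\begin{equation*}
  \Delta=\{\vt\in\R^3:n\cdot\vt=\tau\text{ and }n_j\vt_j>0
  \text{ for }j=1,2,3\}.
\end{equation*}
It is convex, and its points satisfy
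$\sum_j\abs{\vt_j}\le\sum_j\abs{n_j\vt_j}=\tau<\pi$.

\begin{lem}
  \label{location}
  Let $x$ be a maximum point of $\abs T$ and $\vt=\vt(x)$. Then
  $(r_j\sin\vt_j)_j$ is a multiple of $n$, and $\vt\in\Delta$.
\end{lem}

\begin{proof}
  By~\eqref{polar}, $(r_j\sin\vt_j)_j$ is orthogonal to $\one$ and to $\la$,
  so that it equals $\mu n$ for some $\mu\in\R$. As $n\cdot\vt\equiv\tau$,
  \begin{equation*}
    \sigma=\sum_j\abs{n_j\vt_j}\ge\abs{n\cdot\vt}\ge\tau.
  \end{equation*}
  The vector $\vp$ given by $\vp_j=(\tau/\sigma)\sgn(n_j)\abs{\vt_j}$
  satisfies $n\cdot\vp=\tau$. If $\sigma>\tau$, then
  $F(\vp)>F(\vt)=\abs{T(x)}=M(\tau)$, which is impossible. Hence
  $\sigma=\abs{n\cdot\vt}=\tau$, and $n\cdot\vt=\tau$ because
  $-\tau\not\equiv\tau$. It follows that $n_j\vt_j\ge0$ and
  $\abs{\vt_j}<\pi$ for every $j$. If some $\vt_j$ were zero, we would get
  $\mu=0$ and then $\vt=0$, contrary to $\tau>0$.
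\end{proof}

Uniqueness and multiplicity will both follow from the next lemma.

\begin{lem}
  \label{linear}
  Let $m\in\Delta$ and $u\in\R^3$. If $(u_j\cos m_j)_j$ is a multiple of $n$
  and $\sum_ju_j\sin m_j=0$, then $u=0$.
\end{lem}

\begin{proof}
  Write $u_j\cos m_j=cn_j$ and number the coordinates so that $\abs{m_1}$ is
  largest. Then $\abs{m_2},\abs{m_3}<\pi/2$ and
  $S=n_2\tan m_2+n_3\tan m_3>0$. The second hypothesis reads
  $u_1\sin m_1+cS=0$; multiplied by $n_1$, it becomes
  \begin{equation*}
    u_1(n_1\sin m_1+S\cos m_1)=0.
  \end{equation*}
  The second factor is positive. This is clear if $\abs{m_1}\le\pi/2$.
  Otherwise
  \begin{equation*}
    \abs{n_2}\abs{m_2}+\abs{n_3}\abs{m_3}<\pi-\abs{m_1}<\pi/2.
  \end{equation*}
  As $n_2$ and $n_3$ are integers and $\tan a+\tan b\le\tan(a+b)$ for
  $a,b\ge0$ with $a+b<\pi/2$, this gives $S<\tan(\pi-\abs{m_1})$.
  Multiplying by $\cos m_1<0$, we get
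  $S\cos m_1>-\sin\abs{m_1}\ge-n_1\sin m_1$, as claimed. Therefore $u_1=0$,
  so that $c=0$ and $u_2=u_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
  The case $\tau=0$ has been settled above. Let $x$ and $y$ be maximum
  points, $\vt=\vt(x)$ and $\vp=\vt(y)$. Put $m=(\vt+\vp)/2$ and
  $u_j=2r_j\sin\bigl((\vp_j-\vt_j)/2\bigr)$. Then
  \begin{equation*}
    u_j\cos m_j=r_j\sin\vp_j-r_j\sin\vt_j,\qquad
    \sum_ju_j\sin m_j=F(\vt)-F(\vp)=0.
  \end{equation*}
  By Lemma~\ref{location}, $m\in\Delta$ and $(u_j\cos m_j)_j$ is a multiple
  of $n$. Lemma~\ref{linear} yields $u=0$. Thus $\vt=\vp$, and $x=y$ modulo
  $2\pi/d$.

  As $\abs{\vt_j(x)}<\pi$, the functions $\vt_j$ are smooth near $x$. Put now
  $u_j=r_j\vt_j'(x)$: then $u\ne0$ because $\vt_1'-\vt_2'=\la_1-\la_2$.
  Differentiating the two identities~\eqref{polar} at $x$, where
  $\abs T'=0$, we obtain
  \begin{equation*}
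    \sum_ju_j\cos\vt_j=\sum_ju_j\sin\vt_j=0,\qquad
    \abs T''(x)=-\sum_j\la_ju_j\cos\vt_j.
  \end{equation*}
  If $\abs T''(x)$ were zero, $(u_j\cos\vt_j)_j$ would be orthogonal to
  $\one$ and to $\la$, hence a multiple of $n$, and Lemma~\ref{linear} with
  $m=\vt$ would give $u=0$. Consequently
  $(\abs T^2)''(x)=2\abs{T(x)}\,\abs T''(x)\ne0$.
\end{proof}

\noindent\textit{Keywords.} Trigonometric trinomial, maximum modulus,
Mandel$'$shtam problem, choice of phases.
\medskip

\noindent 2020 \textit{Mathematics Subject Classification.} Primary 42A05;
Secondary 30C10, 26D05.

\end{document}
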